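\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\nsq}[1]{\|#1\|_2^2}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Coresets for Least-Squares Regression Without Barrier Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
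We give a short, self-contained proof of the theorem of Boutsidis, Drineas and
Magdon-Ismail on deterministic coresets for constrained least-squares
regression, with the same coreset size, approximation ratio and running time.
The original proof rests on the barrier argument of Batson, Spielman and
Srivastava. We replace that argument by a single invariant: the roots of one
polynomial stay in one fixed interval.
\end{abstract}

\section{Introduction}

A coreset for a regression problem is a small weighted set of data points whose
best fit is also a good fit to the full data. Boutsidis, Drineas and
Magdon-Ismail~\cite[Theorem~1]{BDM13} proved that for data of rank $k$, under
any constraints on the solution, $O(k/\epsilon^2)$ deterministically chosen
points give relative error $1+\epsilon$. Their proof is a short reduction to the
sparsification theorem of Batson, Spielman and
Srivastava~\cite[Theorem~3.1]{BSS12}, which contains all of the difficulty. We
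keep the reduction and give a simpler proof of the sparsification theorem,
including its constants and running time. Beyond the spectral theorem and
calculus, we use only the two textbook facts stated in the Appendix.

\subsection{Problem Setup}

The input is a data matrix $\mA\in\R^{n\times d}$ of rank $k\ge1$, a target
$\vb\in\R^n$, and an arbitrary set $\mathcal D\subseteq\R^d$ of feasible
solutions. (If $k=0$, all solutions are equally good.) A coreset of size $r$ is
given by a \emph{sampling} matrix $\mS\in\R^{r\times n}$, each row of which is a
standard basis vector, and a positive diagonal \emph{rescaling} matrix
$\mD\in\R^{r\times r}$. We compare
\begin{equation}\label{eq:problems}
\vx_{opt}\in\operatorname*{argmin}_{\vx\in\mathcal D}\nsq{\mA\vx-\vb}
\qquad\text{and}\qquad
\tilde\vx_{opt}\in\operatorname*{argmin}_{\vx\in\mathcal D}
\nsq{\mD\mS(\mA\vx-\vb)}.
\end{equation}
As in~\cite{BDM13}, the minimizers are assumed to exist, and the algorithm may
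select a row more than once. Merging repeated rows only makes the coreset
smaller.

\subsection{Our contributions}

\subsubsection{A Two-sided Selection Rule (Section~\ref{sec:proof})}

The sparsification problem is to build a well-conditioned $\ell\times\ell$
matrix $\mM$ from $r$ weighted rank-one terms. Write
$\chi_\mM(z)=\det(z\mI-\mM)$ and $\partial=d/dz$. When $m$ terms remain to be
chosen, we require the roots of $(1-\partial)^m\chi_\mM$ to lie in the interval
where the final eigenvalues should be.

The new ingredient, Lemma~\ref{lem:select}, preserves this property. It weights
each candidate term so that the value of the polynomial at the right endpoint
does not change. With these weights, the old polynomial is a convex combination
of the candidate polynomials. Some candidate is therefore at least as good at
the left endpoint, and no root can escape. The step works for every interval and
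involves no estimates. The constants enter once, in locating the roots of the
initial polynomial $(1-\partial)^rz^\ell$. Table~\ref{tab:compare} compares this
with the barrier proof.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.21\textwidth}|p{0.35\textwidth}|p{0.33\textwidth}|}
\hline
 & Barrier proof~\cite{BSS12} & This paper\\
\hline\hline
Invariant & two potentials, two moving barriers
 & one polynomial, one fixed interval\\
Effect of a weight $t$ & rational in $t$ (Sherman--Morrison) & affine in $t$\\
A good row exists by
 & two shift lemmas, two trace bounds, a Cauchy--Schwarz claim, averaging
 & continuity of roots, averaging\\
Constants come from & tuning six parameters
 & one root bound (Lemma~\ref{lem:start})\\
Running time & $O(rn\ell^2)$ & $O(rn\ell^2)$\\
\hline
\end{tabular}
\caption{Two proofs of Lemma~\ref{lem:sparse}. {\sc Notation:} $r$ rows are
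selected from an $n\times\ell$ matrix.}
\label{tab:compare}
\end{table}

\subsubsection{Comparison with Prior Work}

The closest work is~\cite[Section~3.1]{BSS12}. It observes that adding a
fictitious ``average'' vector applies $1-\partial$ to $\chi_\mM$, and that
repeating this produces a Laguerre polynomial with the desired ratio of extreme
roots. There the observation is a heuristic, and the proof goes through
barriers. Adding one row at a time, and using a free weight and averaging to
meet two conditions at once, are also ideas from~\cite{BSS12}.

Marcus, Spielman and Srivastava~\cite{MSS14,MSS22} used the polynomials
$(1-\partial)^m\chi_\mM$ as an interlacing family to prove restricted
invertibility. Their selection controls one chosen root, whereas a coreset needs
both extreme roots. To our knowledge, it has not been observed that weights give
this two-sided control directly. Following roots along a segment of real-rooted
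polynomials is a standard device; see, e.g.,~\cite{Fel80}. The root bound in
Lemma~\ref{lem:start} is known, as is the idea of deriving such bounds from the
Laguerre differential equation; see, e.g.,~\cite{Kra06}. We include a short
proof.

The recent treatment of Chkifa, Dolbeault, Krieg and Ullrich~\cite{CDKU26}
generalizes and slightly sharpens the sparsification theorem, and it retains the
two potentials. Proofs by regret minimization~\cite{ALO15} or by partial
coloring~\cite{RR20,LWZ25,Vau26} state the size up to a constant factor, which
is not enough for Theorem~\ref{thm:main}.

\section{Constrained Linear Regression}

The following is Theorem~1 of~\cite{BDM13}, with Algorithm~1 below in place of
the barrier subroutine.

\begin{theorem}\label{thm:main}
Let $\mA\in\R^{n\times d}$ have rank $k$, let $\vb\in\R^n$, and let $r>k+1$ be
an integer. A deterministic algorithm finds $\mS\in\R^{r\times n}$ and
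$\mD\in\R^{r\times r}$ such that, for every $\mathcal D\subseteq\R^d$, the
solutions in Eqn.~\eqref{eq:problems} obey
\[
\nsq{\mA\tilde\vx_{opt}-\vb}\le
\frac{r+k+1+2\sqrt{r(k+1)}}{r+k+1-2\sqrt{r(k+1)}}\;\nsq{\mA\vx_{opt}-\vb}.
\]
It takes time $T(\mU_{[\mA,\vb]})+O(rnk^2)$, where the first term is the cost of
computing the left singular vectors of $[\mA,\vb]$.
\end{theorem}

As $k/r\to0$, the ratio is $1+4\sqrt{(k+1)/r}+O(k/r)$. The theorem follows from
the next lemma by the reduction of~\cite{BDM13}. The statement of the lemma is
due to~\cite{BSS12}, and we prove it from scratch in Section~\ref{sec:proof}.

\begin{lemma}[Spectral sparsification]\label{lem:sparse}
Let $\mU\in\R^{n\times\ell}$ have orthonormal columns and let $r>\ell\ge1$. In
time $O(rn\ell^2)$, Algorithm~1 returns $\mS$ and $\mD$ such that, for all
$\vy\in\R^\ell$,
\[
\bigl(1-\sqrt{\ell/r}\bigr)^2\nsq{\mU\vy}\le\nsq{\mD\mS\mU\vy}\le
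\bigl(1+\sqrt{\ell/r}\bigr)^2\nsq{\mU\vy}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~1 on the matrix $\mU$ of left singular vectors of $[\mA,\vb]$,
which has $\ell\le k+1$ columns. Every residual $\mA\vx-\vb$ has the form
$\mU\vy$, so Lemma~\ref{lem:sparse} and the optimality of $\tilde\vx_{opt}$ give
\begin{align*}
\bigl(1-\sqrt{\ell/r}\bigr)^2\nsq{\mA\tilde\vx_{opt}-\vb}
&\le\nsq{\mD\mS(\mA\tilde\vx_{opt}-\vb)}\\
&\le\nsq{\mD\mS(\mA\vx_{opt}-\vb)}
\le\bigl(1+\sqrt{\ell/r}\bigr)^2\nsq{\mA\vx_{opt}-\vb}.
\end{align*}
The quotient of the two constants increases with $\ell$ and equals the stated
ratio at $\ell=k+1$. The running time also follows from $\ell\le k+1$.
\end{proof}

\subsection{The Sparsification Algorithm (Lemma~\ref{lem:sparse})}

Let $\vu_1\tp,\ldots,\vu_n\tp$ be the rows of $\mU$. Zero rows can be ignored,
so we assume that there are none. Set
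\[
\alpha=(\sqrt r-\sqrt\ell)^2,\qquad \beta=(\sqrt r+\sqrt\ell)^2 .
\]
For a symmetric $\mM\in\R^{\ell\times\ell}$, let $\vq_1,\ldots,\vq_\ell$ be
orthonormal eigenvectors with eigenvalues $\lambda_1,\ldots,\lambda_\ell$, and
let $\pi_j$ be the polynomial $\chi_\mM(z)/(z-\lambda_j)$.

\begin{framed}
\noindent\textbf{Algorithm 1:} Deterministic row selection.

\smallskip
\noindent\textbf{Input:} $\mU\in\R^{n\times\ell}$ with $\mU\tp\mU=\mI$, and
$r>\ell$.\\
\textbf{Output:} sampling matrix $\mS\in\R^{r\times n}$ and rescaling matrix
$\mD\in\R^{r\times r}$.

\smallskip
\noindent Start with $\mM$, $\mS$ and $\mD$ equal to zero. For
$\tau=1,\ldots,r$:
\begin{enumerate}
\item Diagonalize $\mM$. For $i=1,\ldots,n$, evaluate at $\alpha$ and $\beta$
the polynomial
\[
g_i=\sum_{j=1}^\ell(\vq_j\tp\vu_i)^2\,(1-\partial)^{r-\tau}\pi_j .
\]
\item Put $t_i=\bigl(g_1(\beta)+\cdots+g_n(\beta)\bigr)/g_i(\beta)$, and pick
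$i$ minimizing $(-1)^\ell\,t_i\,g_i(\alpha)$.
\item Add $t_i\vu_i\vu_i\tp$ to $\mM$, and set $\mS_{\tau i}=1$ and
$\mD_{\tau\tau}=\sqrt{t_i/r}$.
\end{enumerate}
\end{framed}

We count operations on real numbers and, as in~\cite{BDM13}, charge $O(\ell^3)$
for an $\ell\times\ell$ symmetric eigenproblem. (The Appendix shows how to avoid
the eigenproblem.) Expanding one $\pi_j$, applying
$(1-\partial)^m=\sum_{s}(-1)^s\binom ms\partial^s$ to it, and evaluating at
$\alpha$ and $\beta$ costs $O(\ell^2)$, since only the terms with $s<\ell$
matter. The inner products $\vq_j\tp\vu_i$, and then all the values
$g_i(\alpha)$ and $g_i(\beta)$, cost $O(n\ell^2)$. Since $\ell\le n$, the $r$
iterations take $O(rn\ell^2)$ time.

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:proof}

A real polynomial is \emph{real-rooted} if all its roots are real. Note that
$1-\partial$ changes neither the degree nor the leading coefficient of a
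polynomial. We begin with a standard identity.

\begin{lemma}[Rank-one updates]\label{lem:update}
For symmetric $\mM$ and $\vv\in\R^\ell$,
\[
\chi_{\mM+\vv\vv\tp}=\chi_\mM-\sum_j(\vq_j\tp\vv)^2\pi_j .
\]
Consequently, $\chi_\mM-\sum_jc_j\pi_j$ is real-rooted whenever all $c_j\ge0$,
and $1-\partial$ preserves real-rootedness.
\end{lemma}

\begin{proof}
The identity is the matrix determinant lemma for $z\mI-\mM$. For the second
claim, take $\vv=\sum_j\sqrt{c_j}\,\vq_j$. For the third, take all $c_j=1$ and
use $\sum_j\pi_j=\chi_\mM'$; every monic real-rooted polynomial is $\chi_\mM$
for a diagonal $\mM$.
\end{proof}

The next lemma is the heart of the proof. It replaces the all-ones weight vector
$\one$ by a weight vector with a single nonzero entry, and it holds for any
interval $(\alpha,\beta)$.

\begin{lemma}[Two-sided selection]\label{lem:select}
Let $f$ be monic of degree $\ell$, and let $g_1,\ldots,g_n$ have degree $\ell-1$
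and positive leading coefficients. Suppose that $f_\vw=f-\sum_iw_ig_i$ is
real-rooted for every $\vw\in[0,\infty)^n$, and that all roots of $h=f_\one$ lie
in $(\alpha,\beta)$. Then every $g_i(\beta)$ is positive. Moreover, if
$t_i=\sum_jg_j(\beta)/g_i(\beta)$ and $i$ minimizes $(-1)^\ell t_ig_i(\alpha)$,
then all roots of $f-t_ig_i$ lie in $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
We have $h(\beta)>0$ and $(-1)^\ell h(\alpha)>0$. As $\vw$ moves in
$[0,\infty)^n$, the roots of $f_\vw$ stay real and move continuously, so they
can leave $(\alpha,\beta)$ only through an endpoint.

The sum of the roots of $f_{\one+s\ve_i}=h-sg_i$ tends to $+\infty$ with $s$, as
the coefficient of $z^{\ell-1}$ shows. So $\beta$ is a root for some $s>0$, and
$g_i(\beta)=h(\beta)/s>0$.

Let $h_i=f-t_ig_i$. The definition of the weights $t_i>0$ gives
\[
h_i(\beta)=h(\beta)\ \text{ for all } i,\qquad
\sum_i\frac1{t_i}=1,\qquad \sum_i\frac1{t_i}\,h_i=h .
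\]
The chosen $i$ maximizes $(-1)^\ell h_i(\alpha)$. A maximum is at least an
average, so $(-1)^\ell h_i(\alpha)\ge(-1)^\ell h(\alpha)>0$. Thus no convex
combination of $h$ and $h_i$ vanishes at $\alpha$ or at $\beta$. Hence no root
leaves the interval as $\vw$ moves along the segment from $\one$ to $t_i\ve_i$.
\end{proof}

It remains to locate the roots of the initial polynomial, which is a multiple of
the Laguerre polynomial $L_\ell^{(r-\ell)}$.

\begin{lemma}[Initial roots]\label{lem:start}
For $r>\ell\ge1$, all roots of $p=(1-\partial)^rz^\ell$ lie strictly between
$\alpha=(\sqrt r-\sqrt\ell)^2$ and $\beta=(\sqrt r+\sqrt\ell)^2$.
\end{lemma}

\begin{proof}
The coefficient of $z^{\ell-j}$ in $p$ is
$a_j=(-1)^j\binom rj\frac{\ell!}{(\ell-j)!}$. The roots
$\mu_1\le\cdots\le\mu_\ell$ are real by Lemma~\ref{lem:update}, and positive
because the $a_j$ are nonzero and alternate in sign. The relation
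$(j+1)a_{j+1}=-(r-j)(\ell-j)a_j$ says that $zp''=(z-r+\ell-1)p'-\ell p$. Define
\[
\sigma(z)=\frac{zp'(z)}{p(z)}-\ell=\sum_j\frac{\mu_j}{z-\mu_j}.
\]
Then $\sigma'<0$, so at every $z>0$ that is not a root,
\begin{equation}\label{eq:sigma}
0>z\sigma'=(\sigma+\ell)-(\sigma+\ell)^2+\frac{z^2p''}{p}
=z\sigma-(\sigma+\ell)(\sigma+r).
\end{equation}
The function $\sigma$ falls from $-\ell$ to $-\infty$ on $(0,\mu_1)$, and from
$+\infty$ to $0$ on $(\mu_\ell,\infty)$. Since $\sqrt{r\ell}>\ell$, there are
points $z_-\in(0,\mu_1)$ and $z_+>\mu_\ell$ with
$\sigma(z_\pm)=\pm\sqrt{r\ell}$. At these points
$(\sigma+\ell)(\sigma+r)/\sigma=r+\ell\pm2\sqrt{r\ell}$. Dividing
Eqn.~\eqref{eq:sigma} by $\sigma$ therefore gives $z_->\alpha$ and $z_+<\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We show by induction that, after $\tau$ iterations,
\begin{equation}\label{eq:invariant}
\text{all roots of }(1-\partial)^{r-\tau}\chi_\mM\text{ lie in }(\alpha,\beta).
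\end{equation}
For $\tau=0$ this is Lemma~\ref{lem:start}. At the start of iteration
$\tau\ge1$, let $f=(1-\partial)^{r-\tau}\chi_\mM$. The polynomial $g_i$ of
Algorithm~1 has degree $\ell-1$ and leading coefficient $\nsq{\vu_i}>0$. For
$\vw\in[0,\infty)^n$,
\[
f_\vw=(1-\partial)^{r-\tau}\Bigl(\chi_\mM-\sum_jc_j\pi_j\Bigr),
\qquad\text{where}\quad c_j=\sum_iw_i(\vq_j\tp\vu_i)^2\ge0,
\]
and this is real-rooted by Lemma~\ref{lem:update}. For $\vw=\one$ we have
$c_j=\nsq{\mU\vq_j}=1$. So $f_\one=(1-\partial)^{r-\tau+1}\chi_\mM$, whose roots
lie in $(\alpha,\beta)$ by induction. By Lemma~\ref{lem:select}, the weights
$t_i$ are well defined and positive, and for the chosen $i$ the roots of
\[
f-t_ig_i=(1-\partial)^{r-\tau}\chi_{\mM+t_i\vu_i\vu_i\tp}
\]
lie in $(\alpha,\beta)$. The equality is Lemma~\ref{lem:update} with
$\vv=\sqrt{t_i}\,\vu_i$. This proves~\eqref{eq:invariant}.

At $\tau=r$, the invariant says that the eigenvalues of
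$\mM=r(\mD\mS\mU)\tp(\mD\mS\mU)$ lie in $(\alpha,\beta)$. To conclude, divide by
$r$ and use $\|\mU\vy\|_2=\|\vy\|_2$.
\end{proof}

\paragraph{Remark.}
The induction works for any open interval containing the roots of $p$, so a
better root bound gives a better coreset. For example, let $\ell\ge2$ and
$\sigma_j=\mu_j/(z-\mu_j)$. Then
$-z\sigma'=\sum_j(\sigma_j+\sigma_j^2)\ge\sigma+\sigma^2/\ell$, and the identity
in Eqn.~\eqref{eq:sigma} yields
$z\sigma\le(\sigma+\ell)\bigl(r+\frac{\ell-1}{\ell}\sigma\bigr)$. Taking
$\sigma(z_\pm)=\pm\ell\sqrt{r/(\ell-1)}$ shows that the endpoints
$(\sqrt r\pm\sqrt{\ell-1})^2$ may be used. These are the sharpened constants
of~\cite{CDKU26}. The ratio in Theorem~\ref{thm:main} then improves to
$(\sqrt r+\sqrt k)^2/(\sqrt r-\sqrt k)^2$, which is $1+4\sqrt{k/r}+O(k/r)$ as
$k/r\to0$. (For $\ell=1$ the ratio is $1$.)

\section{Open problems}

Algorithm~1 can bring the condition number of $\mM$ below any number larger than
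$\mu_\ell/\mu_1$. We do not know how close this is to the best worst-case value
for given $r$ and $\ell$. Also, our running time, like that of~\cite{BDM13},
assumes exact arithmetic, and we have not studied how much precision the
algorithm needs.

\appendix

\section{Linear Algebra Background}

\paragraph{Matrix determinant lemma.}
If $\mX$ is invertible, then
$\det(\mX-\vv\vv\tp)=\det(\mX)\,(1-\vv\tp\mX^{-1}\vv)$.

\paragraph{Continuity of roots.}
Among monic real-rooted polynomials of a fixed degree, the $j$th smallest root,
counted with multiplicity, is a continuous function of the coefficients.

\paragraph{Avoiding the eigenproblem.}
Algorithm~1 can be run within the same time bound using only arithmetic,
comparisons and square roots. The polynomial
$Q(z,y)=(\chi_\mM(z)-\chi_\mM(y))/(z-y)$ satisfies $Q(z,\lambda_j)=\pi_j(z)$.
Hence $g_i(\alpha)=\vu_i\tp P(\mM)\vu_i$, where
$P(y)=(1-\partial_z)^{r-\tau}Q(z,y)\big|_{z=\alpha}$ has degree less than
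$\ell$, and likewise at $\beta$. After a Householder reduction of $\mM$ to
tridiagonal form, compute $\chi_\mM$ by the three-term recurrence, then the
coefficients of $P$, and then $P(\mM)$ by Horner's rule in the tridiagonal
basis. Each of these steps costs $O(\ell^3)$, and the $n$ quadratic forms cost
$O(n\ell^2)$.

\end{document}
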